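# The exact convergence order of the Ikonen–Toivanen splitting method for the American put

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ikonen–Toivanen method prices an American option with one linear solve and one pointwise update per time step. It is generally expected to retain the order of the underlying time integrator. We determine its order for the Black–Scholes put, with the actual payoff and no regularity hypothesis on the solution. Combined with BDF2 and a graded time grid, the method converges with order $4/3$ in the discrete $L^\infty(0,T;L^2)$ norm. This order is exact: the error at the final time, divided by $\tau^{4/3}$, converges weakly to a function that is positive in the whole continuation region. We also prove that unsplit BDF2 is of second order on a sufficiently graded grid, so the loss comes from the splitting. The proof compares the scheme with functions that satisfy the update step exactly and have a layer of width $\tau^{2/3}$ at the exercise boundary.

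**Mathematics Subject Classification.** 65M12, 65M15, 35R35, 91G60.

**Keywords.** American option, obstacle problem, operator splitting, projection method, BDF2, error estimates.

## Introduction

Consider an American put with strike $K$ on an asset with price $S$, volatility $\sigma$ and no dividends. Let the interest rate be $r>0$. Put $x=\ln(S/K)$ and $k=2r/\sigma^2$, and let $t$ be $\sigma^2/2$ times the time to maturity. The option price divided by $K$ solves

$$
v_t+Av=\lambda,\qquad v\ge\psi,\quad \lambda\ge0,\quad \lambda(v-\psi)=0,\qquad v|_{t=0}=\psi \tag{0.1}
$$

in $\mathbb R\times(0,T]$, where

$$
A=-\partial_{xx}-(k-1)\partial_x+k,\qquad \psi=(1-e^x)_+ .
$$

The multiplier $\lambda$ jumps across a moving exercise boundary, whose speed is unbounded as $t\to0$.

Many time discretizations of (0.1) have been studied. First-order estimates for the implicit Euler method for variational inequalities go back to Baiocchi [1]; see also [17]. For the binomial approximation of the put, Lamberton [15] obtained first order up to logarithms. Forsyth and Vetzal [9] observed quadratic convergence with variable steps, and Reisinger and Whitley [18] studied a change of the time variable for the same purpose. Bokanowski and Debrabant [3] analyzed BDF2 for obstacle problems, with error bounds below the second order seen in their experiments.

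An implicit scheme requires a complementarity solve at every step. To avoid it, Ikonen and Toivanen [12, 13] solve a linear equation with the old multiplier and then update the price and the multiplier pointwise. This is the counterpart of van Kan's pressure-correction method [20], and its Euler version is the Douglas–Rachford method of [16]. The analysis in [13] suggests that the splitting preserves the order of the underlying scheme.

Rigorous results are more limited. Haentjens and in 't Hout [10] proved a first-order splitting error for the Euler version, assuming that the norms of the multiplier increments have a bounded sum. For the multiplier of (0.1), this sum in $L^2$ grows like $\tau^{-1/2}$. Chen and Shen [4] proved stability of the Euler and BDF2 versions, with an error estimate for the Euler version. To our knowledge, the order of the BDF2 version has remained open. We also know of no proof of an order above one for an implicit time-stepping scheme for (0.1) with this payoff.

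In this article we show that the order is exactly $4/3$ with splitting, and that second order is attained without it. We use an idea of Wang, Wang, Xia and Xu [21] from their analysis of a projection method for magnetohydrodynamics. They define an intermediate comparison velocity by requiring the correction step to hold exactly. The splitting defect then appears only in the diffusion term, where a cut-off argument controls its incompatibility at the wall.

Two new difficulties arise for (0.1). First, the intermediate function built from the exact solution is discontinuous at the exercise boundary. We therefore replace the multiplier by an exponential profile, for which the leading defect cancels. Layer expansions are familiar from projection methods [7] and, formally, from Bermudan options [11]. Second, the update is not a linear projection, and the BDF2 error identity contains a term without a sign. We control it by an inequality for nonnegative sequences.

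Section 1 recalls the properties of the solution. Section 2 presents the scheme, the main results and the stability analysis. The error estimates are proved in Section 3 and their sharpness in Section 4. Section 5 concludes.

## 1. Variational formulation and the exercise boundary

Let $H=L^2(\mathbb R;e^x\,dx)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. This is the $L^2$ space in the asset price. Let $V=\{\phi\in H:\phi_x\in H\}$ with $\|\phi\|_V^2=\|\phi\|^2+\|\phi_x\|^2$, and regard $H$ as a subspace of $V'$. The operator $A:V\to V'$ corresponds to the form

$$
a(\phi,\varphi)=(\phi_x,\varphi_x)+(2-k)(\phi_x,\varphi)+k(\phi,\varphi).
$$

Since $(\phi_x,\phi)=-\frac12\|\phi\|^2$, integration by parts and the one-dimensional Sobolev inequality give

$$
a(\phi,\phi)\ge\|\phi\|_V^2-2\|\phi\|^2,\qquad \sup_x e^{x/2}|\phi|\le C\|\phi\|^{1/2}\|\phi\|_V^{1/2}. \tag{1.1}
$$

In particular, $\|F\|_{V'}\le C|F|_1$, where $|F|_1:=\int|F|e^{x/2}dx$. The Dirac masses $\mathfrak d_{x_0}$ with $x_0\le0$ are bounded in $V'$.

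The function $u=v-\psi$ satisfies

$$
u_t+Au=f+\lambda,\qquad f:=-A\psi=\mathfrak d_0-k\mathbf 1_{x<0}, \tag{1.2}
$$

and $|\langle f,\phi\rangle|\le C\|\phi\|^{1/2}\|\phi\|_V^{1/2}$. We use the following published facts.

**(P1)** (See [5].) There is $s\in C[0,\infty)\cap C^\infty(0,\infty)$ with $s(0)=0$ and $c:=-\dot s>0$ such that $u>0$ exactly in $\mathcal C=\{x>s(t),\ t>0\}$. The price is smooth in $\mathcal C$ up to the curve $x=s(t)$, on which $u=u_x=0$. Moreover, $\lambda=k\mathbf 1_{x<s(t)}$ and $w:=u_t\ge0$.

**(P2)** ([6, 8].) The function $s$ is convex.

**(P3)** ([2, 5].) $s(t)\sim-\sqrt{2t|\ln t|}$ as $t\to0$.

The equation and the boundary conditions give

$$
u_{xx}=k,\qquad w=0,\qquad w_x=kc,\qquad w_t=kc^2\qquad\text{at }x=s(t)+. \tag{1.3}
$$

Let $\Gamma=(4\pi t)^{-1/2}\exp\big(-kt-(x+(k-1)t)^2/(4t)\big)$ be the fundamental solution of $\partial_t+A$. Differentiating Duhamel's formula for (1.2), as in [5], we obtain

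$$
0\le w(x,t)=\Gamma(x,t)-k\int_0^tc(t')\,\Gamma(x-s(t'),t-t')\,dt'\le\Gamma(x,t). \tag{1.4}
$$

Hence $\|u(t)\|\le Ct^{3/4}$ on bounded time intervals.

## 2. Numerical method and theoretical results

### 2.1. Numerical method

Fix $\gamma\ge1$, let $\tau=1/N$, and put

$$
t(\nu)=T(\nu\tau)^\gamma,\qquad d(\nu)=t'(\nu)=\gamma t(\nu)/\nu,\qquad t_n=t(n),\quad d_n=d(n).
$$

For a sequence we write $\delta g^n=g^n-g^{n-1}$ and $\mathsf Dg^n=\frac32g^n-2g^{n-1}+\frac12g^{n-2}$, so that $\mathsf D=\delta+\frac12\delta^2$.

For $n=2,\dots,N$, the Ikonen–Toivanen BDF2 scheme finds $\widehat v_\tau^n\in V$ and then $v_\tau^n,m_\tau^n\in H$ from

$$
\tfrac32\widehat v_\tau^n-2v_\tau^{n-1}+\tfrac12v_\tau^{n-2}+d_nA\widehat v_\tau^n=m_\tau^{n-1}, \tag{2.1}
$$

$$
v_\tau^n-\widehat v_\tau^n=\tfrac23\delta m_\tau^n,\qquad v_\tau^n\ge\psi,\quad m_\tau^n\ge0,\quad m_\tau^n(v_\tau^n-\psi)=0. \tag{2.2}
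$$

Here $m_\tau^n$ approximates $d_n\lambda(t_n)$. For $\gamma=1$ this is the usual scheme with constant steps. For $\gamma>1$ it is the same scheme after a change of the time variable, as in [18].

For large $N$, (2.1) is uniquely solvable by (1.1). The solution of (2.2) is $v_\tau^n=\max(\psi,\widehat v_\tau^n-\frac23m_\tau^{n-1})$.

We take $v_\tau^0=\psi$ and any $v_\tau^1\ge\psi$, $m_\tau^1\ge0$ with

$$
m_\tau^1(v_\tau^1-\psi)=0,\qquad \|v_\tau^1-\psi\|+\|m_\tau^1\|\le Ct_1^{3/4}. \tag{2.3}
$$

The choice $v_\tau^1=\psi$, $m_\tau^1=0$ is allowed. Throughout, $N$ is sufficiently large and $C$ is independent of $n$ and $N$. We fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ for $x\le0$ and to $0$ for $x\ge1$.

**Theorem 2.1.** *Let $p\le4/3$ and $p<3\gamma/4$. Then the solution of (2.1)–(2.3) satisfies*

$$
\max_{0\le n\le N}\|v_\tau^n-v(t_n)\|\le C\tau^p .
$$

*In particular, the error is $O(\tau^{4/3})$ if $\gamma>16/9$.*

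**Theorem 2.2.** *Let $\gamma>16/9$ and*

$$
\beta(t)=\frac k2\Big(\frac23\gamma^2T^{2/\gamma}t^{2-2/\gamma}c(t)\Big)^{2/3}.
$$

*There is a unique $E$ with $E-\beta\chi\mathbf 1_{\mathcal C}\in L^2_{\rm loc}((0,T];V)$ such that*

$$
E_t+AE=0\ \text{ in }\mathcal C,\qquad E=0\ \text{ for }x<s(t),\qquad \lim_{t\to0}\|E(t)\|=0. \tag{2.4}
$$

*It has boundary value $E(s(t)+,t)=\beta(t)$ and is strictly positive in $\mathcal C$. As $N\to\infty$,*

$$
\tau^{-4/3}\big(v_\tau^N-v(T)\big)\rightharpoonup E(\cdot,T)\qquad\text{weakly in }H .
$$

For comparison, the unsplit BDF2 scheme finds $v_*^n\in V$ with $v_*^n\ge\psi$ such that

$$
(\mathsf Dv_*^n,\phi-v_*^n)+d_na(v_*^n,\phi-v_*^n)\ge0\qquad\text{for all }\phi\in V,\ \phi\ge\psi, \tag{2.5}
$$

starting from $v_\tau^0$ and $v_\tau^1$.

**Theorem 2.3.** *Let $p\le2$ and $p<3\gamma/4$. Then $\max_n\|v_*^n-v(t_n)\|\le C\tau^p$. In particular, (2.5) is of second order if $\gamma>8/3$.*

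**Remark 2.4.** By Theorem 2.2, the average price over any bounded interval in the continuation region is too high by a quantity of exact order $\tau^{4/3}$. The loss of order is therefore not confined to the exercise boundary, and no stronger grading removes it. For $\gamma=3$, the split and unsplit schemes use the same grid and converge with orders $4/3$ and $2$.

### 2.2. Stability analysis

Put $u_\tau^n=v_\tau^n-\psi$ and $\widehat u_\tau^n=\widehat v_\tau^n-\psi$. Equations (2.1) and (2.2) give

$$
\mathsf Du_\tau^n+d_nA\widehat u_\tau^n=d_nf+m_\tau^n. \tag{2.6}
$$

Let $1\le n_0<N$. We call $(U^n,M^n)$, $n_0-1\le n\le N+1$, *admissible* if $U^n,M^n\in V$ are nonnegative and $U^nM^n=0$. Following [21], we define the intermediate function so that the update holds exactly:

$$
\widehat U^n:=U^n-\tfrac23\delta M^n,\qquad R^n:=d_nf+M^n-\mathsf DU^n-d_nA\widehat U^n. \tag{2.7}
$$

The errors $e^n=u_\tau^n-U^n$, $\widehat e^n=\widehat u_\tau^n-\widehat U^n$ and $\mu^n=m_\tau^n-M^n$ satisfy, for $n>n_0$,

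$$
\mathsf De^n+d_nA\widehat e^n=\mu^n+R^n,\qquad \widehat e^n=e^n-\tfrac23\delta\mu^n. \tag{2.8}
$$

By complementarity,

$$
P^n:=-(e^n,\mu^n)=(u_\tau^n,M^n)+(U^n,m_\tau^n)\ge0 .
$$

We abbreviate $[g]^n=|\delta^2g^n|+|\delta^2g^{n+1}|$.

**Lemma 2.5.** *For nonnegative real sequences $g^n$ and $h^n$,*

$$
-\sum_{n=n_0+1}^J\delta g^n\,\delta h^n\le\sum_{n=n_0}^Jg^nh^n+\sum_{n=n_0+1}^J[g]^n|\delta h^n| .
$$

*Proof.* We distinguish three cases.

If $\delta g^n<0$, then $g^{n+1}\ge0$ implies $-\delta g^n\le g^n+|\delta^2g^{n+1}|$. Since $(\delta h^n)_+\le h^n$, the $n$th term is at most $g^nh^n+[g]^n|\delta h^n|$.

If $\delta g^n\ge0>\delta g^{n-1}$, then $\delta g^n\le\delta^2g^n$. The term is at most $[g]^n|\delta h^n|$.

If $\delta g^n\ge0$ and $\delta g^{n-1}\ge0$, then $g^{n-2}\ge0$ implies $\delta g^n\le g^{n-1}+|\delta^2g^n|$. Since $(\delta h^n)_-\le h^{n-1}$, the term is at most $g^{n-1}h^{n-1}+[g]^n|\delta h^n|$.

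The product $g^jh^j$ is used at step $j$ only if $\delta g^j<0$, and at step $j+1$ only if $\delta g^j\ge0$. It is therefore used at most once. ∎

**Theorem 2.6.** *For an admissible pair and $n_0<J\le N$, define*

$$
X_J^2=\max_{n_0\le n\le J}\big(\|e^n\|^2+\|\mu^n\|^2\big)+\sum_{n=n_0+1}^J\big(d_n\|\widehat e^n\|_V^2+\|\delta\mu^n\|^2+P^n\big)
$$

*and $I=\|e^{n_0-1}\|^2+\|e^{n_0}\|^2+\|\mu^{n_0}\|^2$. Then*

$$
X_J^2\le CI+C\sum_{n=n_0+1}^J\Big\{|\langle R^n,\widehat e^n\rangle|+\big([U]^n,|\delta m_\tau^n|\big)+\big([M]^n,|\delta u_\tau^n|\big)\Big\}. \tag{2.9}
$$

*Proof.* Let $G^n=\frac14(\|e^n\|^2+\|2e^n-e^{n-1}\|^2)$. The classical BDF2 identity and (2.8) give

$$
(\mathsf De^n,\widehat e^n)=\delta G^n+\tfrac14\|\delta^2e^n\|^2-\tfrac13(\delta^2e^n,\delta\mu^n)-\tfrac23(\delta e^n,\delta\mu^n),
$$

$$
-(\mu^n,\widehat e^n)=P^n+\tfrac13\delta\|\mu^n\|^2+\tfrac13\|\delta\mu^n\|^2 .
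$$

Testing (2.8) with $\widehat e^n$ and using Young's inequality, we find

$$
\delta\big(G^n+\tfrac13\|\mu^n\|^2\big)+\tfrac29\|\delta\mu^n\|^2+P^n+d_na(\widehat e^n,\widehat e^n)\le\tfrac23(\delta e^n,\delta\mu^n)+\langle R^n,\widehat e^n\rangle. \tag{2.10}
$$

Complementarity at levels $n$ and $n-1$ implies $(\delta u_\tau^n,\delta m_\tau^n)\le0$ and $(\delta U^n,\delta M^n)\le0$. Hence

$$
(\delta e^n,\delta\mu^n)\le-(\delta U^n,\delta m_\tau^n)-(\delta M^n,\delta u_\tau^n).
$$

Sum (2.10) and apply Lemma 2.5 pointwise to the pairs $(U,m_\tau)$ and $(M,u_\tau)$. This produces the last two terms of (2.9) and the term $\frac23\sum_{n=n_0}^JP^n$. The latter is absorbed on the left, except for $\frac23P^{n_0}\le I$.

Finally, use (1.1) and $\|\widehat e^n\|^2\le2\|e^n\|^2+\|\delta\mu^n\|^2$. Since $d_n\le\gamma T\tau$, the discrete Gronwall inequality gives (2.9). ∎

In particular, take $U=M=0$ and $n_0=1$. Then $R^n=d_nf$, and Hölder's inequality gives

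$$
\sum_{n\le J}|\langle R^n,\widehat e^n\rangle|\le C\sum_{n\le J}d_n\|\widehat e^n\|^{1/2}\|\widehat e^n\|_V^{1/2}\le Ct_J^{3/4}X_J .
$$

Together with (2.3), this yields

$$
\max_{1\le n\le J}\big(\|u_\tau^n\|+\|m_\tau^n\|\big)\le Ct_J^{3/4}. \tag{2.11}
$$

## 3. Error estimates

### 3.1. Preliminary results

For quantities attached to a time $t\in(0,2T]$, we write $F\preceq F'$ if, for every $\kappa>0$, we have $F\le C_\kappa t^{-\kappa}F'$ with $C_\kappa$ independent of $x,t,n,N$. This notation absorbs logarithmic losses at $t=0$. There is no loss when $t$ is bounded away from zero.

**Lemma 3.1.** *For $0<t\le2T$,*

$$
t^{-1/2}\le Cc,\qquad |\partial_t^jc|\preceq t^{-1/2-j},\qquad \|\mathbf 1_{\mathcal C}\,\partial_t^jw\|\preceq t^{-1/4-j}\qquad(j=0,1,2), \tag{3.1}
$$

*where $\partial_t^jw$ is the classical derivative in $\mathcal C$. Moreover, there is $\rho_*(t)>0$ with $t^{1/2}\preceq\rho_*$ and $s+\rho_*<0$ such that*

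$$
|w|+|u_{xx}-k|\preceq t^{-1/2}(x-s)\qquad\text{for }0<x-s\le\rho_* . \tag{3.2}
$$

*Proof.* For $t$ bounded away from zero, the claims follow from (P1), (1.3), (1.4) and interior estimates for large $x$. We therefore let $t$ be small.

By convexity, $s(t)-s(2t)\le tc(t)\le-s(t)$. Thus (P3) shows that $c$ is comparable to $(|\ln t|/t)^{1/2}$.

Put $\rho_0=(t/|\ln t|)^{1/2}$. For $\rho\le\rho_0$, define

$$
W(\xi,\zeta)=w\big(s(t')+\rho\xi,\,t'\big),\qquad t'=t+\rho^2\zeta,\qquad 0<\xi<4,\ \ -4<\zeta\le0 .
$$

By (1.3),

$$
W_\zeta=W_{\xi\xi}+\rho\big(k-1-c(t')\big)W_\xi-k\rho^2W,\qquad W|_{\xi=0}=0,\qquad W_\xi|_{\xi=0}=k\rho\,c(t'). \tag{3.3}
$$

The coefficients are uniformly bounded.

First take $\rho=\rho_0$. The points involved have $x=s(t)(1+o(1))$ and $t'=t(1+o(1))$. By (1.4) and (P3),

$$
0\le W\le Ct^{-1/2}\exp\big(-(\tfrac12+o(1))|\ln t|\big)\preceq1 .
$$

The local $W_p^{2,1}$ estimate at the boundary [14, Ch. IV], with large $p$, gives

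$$
|w_x|\preceq t^{-1/2}\qquad\text{for }0<x-s\le\rho_0. \tag{3.4}
$$

On this interval $x<0$, so $u_{xx}-k=w-(k-1)u_x+ku$. Integrating from $u=u_x=w=0$ at $x=s$ proves (3.2) with $\rho_*=\rho_0$.

Next take $\rho=t^{1/2+\kappa}$. By (3.4), $0\le W\le1$ for small $t$. We use the usual bootstrap for the Stefan problem; see [19]. The $W_p^{2,1}$ estimate bounds $W_\xi$ in a parabolic Hölder space. The last relation in (3.3) then gives the same bound for the coefficient $\rho c$. Each application of the local Schauder estimate [14, Ch. IV] gains one parabolic derivative for $W$, and hence for $\rho c$.

After finitely many rounds on nested rectangles, with constants independent of $t$, we have

$$
|\partial_t^jc|\le C\rho^{-1-2j},\qquad |\partial_t^jw|\le C\rho^{-2j}\quad\text{for }0<x-s\le2\rho .
$$

If $x-s>2\rho$, the backward parabolic cylinder of radius $\rho$ at $(x,t)$ lies in $\mathcal C$, because $c\rho^2=o(\rho)$. Interior estimates and (1.4) then give

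$$
|\partial_t^jw|\le C\rho^{-2j}t^{-1/2}e^{-x^2/(16t)}.
$$

Since $\kappa$ is arbitrary, (3.1) follows. ∎

From now on $u^n=u(t_n)$.

**Lemma 3.2.** *For $3\le n\le N+1$ we have $\mathsf Du^n-d_nu_t(t_n)=\mathcal T_1^n+\mathcal T_2^n$, with*

$$
\|\mathcal T_1^n\|\preceq t_n^{3/4}n^{-3},\qquad \|\mathcal T_2^n\|_{V'}\preceq t_n^{3/2}n^{-3}.
$$

*Also, $\|\delta^2u^n\|\preceq t_n^{3/4}n^{-2}$.*

*Proof.* By (1.3), the distributional time derivatives of $u$ are

$$
u_{tt}=\mathbf 1_{\mathcal C}w_t,\qquad u_{ttt}=\mathbf 1_{\mathcal C}w_{tt}+kc^3\mathfrak d_{s(t)} .
$$

Apply Taylor's formula with integral remainder to $\nu\mapsto u(t(\nu))$ on $[n-2,n]$, where $|t^{(j)}(\nu)|\le Ct_nn^{-j}$. Put the Dirac contribution in $\mathcal T_2^n$ and use (3.1). ∎

### 3.2. Comparison functions and error equations

Choose $q$ with $\max(p,0)\le q<3\gamma/4$ and $q\notin\{0,4/3\}$. If $\gamma>16/9$, choose $q>4/3$. Fix $\eta\in(0,1)$ with $(1-\eta)3\gamma/4\ge q$, and put $n_0=\lceil N^\eta\rceil$.

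We consider $n\ge n_0-1$ and write $t=t_n$ and $\epsilon=n^{-1/3}$. Since $t^{-\kappa}\epsilon\le CN^{\gamma\kappa-\eta/3}$, **every quantity $\preceq\epsilon$ tends to zero uniformly as $N\to\infty$**.

Regard $s$, $c$ and $d$ as functions of the continuous index $\nu$, and denote $\partial_\nu$ by a prime. Define

$$
\ell=\big(\tfrac23cd^2\big)^{1/3},\qquad y=\frac{x-s}{\ell},\qquad b=s+\ell,\qquad \alpha=\frac{cd}{\ell}.
$$

The width $\ell$ is chosen so that $\frac23d\alpha=\ell^2$. For $|\nu-n|\le3$, Lemma 3.1 gives

$$
\begin{gathered}
\ell\preceq t^{1/2}\epsilon^2\preceq\ell,\qquad \alpha\preceq\epsilon\preceq\alpha,\qquad |d^{(j)}|\le Ct\epsilon^{3+3j},\\
|\ell'/\ell|+|\alpha'/\alpha|\preceq\epsilon^3,\qquad |(\ell'/\ell)'|\preceq\epsilon^6 .
\end{gathered} \tag{3.5}
$$

Consequently $3\ell\le\rho_*$ and $b'=-cd(1+o(1))<0$. Also,

$$
y'=\alpha-y\,\ell'/\ell,\qquad |y''|\preceq\epsilon^4(1+|y|),\qquad y(\nu)=(1+o(1))y_n+o(1). \tag{3.6}
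$$

The interval $S_n=[b_{n+1},b_{n-3}]$ has length $\preceq t^{1/2}\epsilon^3$, which is $o(\ell)$.

We introduce the $C^1$ profile

$$
\omega(y)=\begin{cases}e^{y-1}-\frac12y_+^2,&y\le1,\\ \frac12,&y\ge1,\end{cases}
$$

and set

$$
M=kd\,(1-e^{y-1})_+,\qquad Y=k\ell^2\chi(x)\,\omega(y). \tag{3.7}
$$

Direct differentiation shows that

$$
M/d-\lambda=-k\,\omega_{yy}(y). \tag{3.8}
$$

Finally, with $M^n=M(\cdot,n)$ and $Y^n=Y(\cdot,n)$, put

$$
Z^n=u^n+Y^n+\tfrac23\delta M^n,\qquad z_n=Z^n(b_n),\qquad U^n=\big(Z^n-z_n(2-y_n)_+\big)\mathbf 1_{x>b_n}. \tag{3.9}
$$

The intermediate function (2.7) is then

$$
\widehat U^n=u^n+Y^n-(Z^n-U^n). \tag{3.10}
$$

**Lemma 3.3.** *The pair $(U^n,M^n)$ is admissible, and $U^n\ge u^n$ for $x\ge b_{n-1}$. The difference $Q^n=U^n-u^n$ satisfies*

$$
\big|Q^n-\tfrac k2\ell_n^2\chi\mathbf 1_{x>s(t_n)}\big|\preceq t\epsilon^4\,\mathbf 1_{0\le y_n\le2}. \tag{3.11}
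$$

*For $n_0<n\le N$, the following hold.*

(i) *$R^n=R_1^n+R_2^n$, with $\|R_1^n\|\preceq t^{3/4}\epsilon^7$ and $\|R_2^n\|_{V'}\preceq t^{3/2}\epsilon^7$.*

(ii) *$\|[U]^n\|\preceq t^{3/4}\epsilon^{11/2}$.*

(iii) *$[M]^n\le F_1^n+F_2^n$ for nonnegative functions with*

$$
\|F_1^n\|\preceq t\epsilon^7,\qquad |F_2^n|_1\preceq t^{3/2}\epsilon^7,\qquad \|F_2^n\|\preceq t^{5/4}\epsilon^{11/2}.
$$

(iv) *$([U]^n,|\delta M^n|)+([M]^n,|\delta U^n|)\preceq t^{5/2}\epsilon^{11}$.*

*Proof.* *Step 1: Cancellation in the layer.* Where $x<b(\nu)$, (3.5)–(3.7) give

$$
\tfrac23M'=-k\ell^2e^{y-1}+\tfrac23kd'(1-e^{y-1})+\tfrac23kd\,\frac{\ell'}{\ell}\,ye^{y-1}, \tag{3.12}
$$

$$
M''=kd''(1-e^{y-1})-ke^{y-1}\big(2d'y'+dy''+d(y')^2\big).
$$

Hence

$$
|M''|\preceq t\epsilon^9+t\epsilon^5e^{-|y_n|/2},\qquad |\partial_xM''|\preceq\ell^{-1}t\epsilon^5e^{-|y_n|/2}. \tag{3.13}
$$

Put $\widetilde u=u-\frac k2(x-s)_+^2$. It vanishes for $y\le0$. By (3.2), $|\widetilde u|+\ell|\widetilde u_x|\preceq t\epsilon^6$ for $0\le y\le3$.

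For $x\le b_n$ we have

$$
u^n+Y^n=\widetilde u^n+k\ell_n^2e^{y_n-1},\qquad \delta M^n=M'(n)-\int_{n-1}^n(\nu-n+1)M''\,d\nu .
$$

The term $k\ell_n^2e^{y_n-1}$ cancels the first term of (3.12). Therefore

$$
|Z^n|\preceq t\epsilon^6+t\epsilon^5e^{-|y_n|/2},\qquad |\partial_xZ^n|\preceq\ell^{-1}t\epsilon^5e^{-|y_n|/2}\qquad(x\le b_n).
$$

The function $Z^n-U^n$ is continuous. It equals $Z^n$ for $x\le b_n$ and $z_n(2-y_n)_+$ for $x>b_n$. We conclude that

$$
|z_n|\preceq t\epsilon^5,\qquad \|Z^n-U^n\|_V\preceq t\epsilon^5\ell^{-1/2}\preceq t^{3/4}\epsilon^4. \tag{3.14}
$$

In particular, $|z_n|\le\frac k4\ell_n^2$ for large $N$.

*Step 2: Admissibility.* By construction, $U^n,M^n\in V$, $M^n\ge0$ and $U^nM^n=0$. For $x>b_n$,

$$
U^n=u^n+\tfrac k2\ell_n^2\chi-\tfrac23M^{n-1}-z_n(2-y_n)_+ . \tag{3.15}
$$

For $x\ge b_{n-1}$ we have $M^{n-1}=0$, so $U^n\ge u^n\ge0$. On $[b_n,b_{n-1}]$ we have $u_x^n\ge\frac k2\ell_n$ by (3.2), and $\partial_xM^{n-1}\le0$. Thus $\partial_xU^n\ge\frac k4\ell_n$ there. Since $U^n(b_n)=0$, nonnegativity follows.

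On $[b_n,b_{n-1}]$ we also have $M^{n-1}\le Cd\alpha\preceq t\epsilon^4$. Together with (3.2) and (3.15), this proves (3.11).

*Step 3: Time differences.* Let $n>n_0$ and define

$$
\theta_n=\big(t\epsilon^4\mathbf 1_{S_n}+t\epsilon^5e^{-|y_n|/2}\big)\mathbf 1_{x<0}.
$$

By (3.5),

$$
|\theta_n|_1\preceq t^{3/2}\epsilon^7,\qquad \|\theta_n\|\preceq t^{5/4}\epsilon^{11/2}. \tag{3.16}
$$

We claim that

$$
[M]^n+\sum_{j=n-1}^{n+1}|\delta Q^j|\preceq\theta_n+t\epsilon^7\mathbf 1_{x<1}. \tag{3.17}
$$

We check this in three regions.

- On $S_n$, all of $M^j$, $U^j$ and $u^j$ with $n-2\le j\le n+1$ are $\preceq t\epsilon^4$.
- To the left of $S_n$, the bound for $[M]^n$ is (3.13). There $Q^j=-u^j$. By (3.2), $|\delta u^j|\preceq dt^{-1/2}\ell\preceq t\epsilon^5$, and $\delta u^j$ is supported in $|y_n|\le2$.
- To the right of $S_n$, $[M]^n=0$ and $Q^j=\frac k2\ell_j^2\chi-z_j(2-y_j)_+$. We use $|\delta(\ell_j^2)|\preceq t\epsilon^7$ and (3.14).

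This proves (3.17), and hence (iii). Lemma 3.2 and $U=u+Q$ give (ii).

Both integrands in (iv) are supported in $S_n$, where each factor is $\preceq t\epsilon^4$. The length of $S_n$ gives (iv).

*Step 4: The residual.* By (1.2), (2.7) and (3.10),

$$
R^n=\big(d_nu_t(t_n)-\mathsf Du^n\big)-\mathsf DQ^n+d_n\big(M^n/d_n-\lambda(t_n)-AY^n\big)+d_nA(Z^n-U^n).
$$

Lemma 3.2 covers the first term. Estimates (3.16) and (3.17) cover the second. By (3.8), the bracket in the third term equals

$$
\tfrac k2\ell_n^2\chi_{xx}+(k-1)Y_x^n-kY^n .
$$

Its $V'$ norm is at most $C\ell_n^2$, because $\|Y^n\|\le C\ell_n^2$. Thus the third term is $\preceq t^2\epsilon^7$ in $V'$. By (3.14), the fourth is $\preceq t^{7/4}\epsilon^7$ in $V'$. This proves (i). ∎

### 3.3. Proof of Theorem 2.1

Put

$$
\sigma_n=\tau^qn^{q-4/3},\qquad \Theta_J=\tau^q\max(1,J^{q-4/3}).
$$

Since $q<3\gamma/4$, a quantity $\preceq t_n^{3/4}\epsilon^4$ is at most $C\sigma_n$. Since $q\ne4/3$,

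$$
\sum_{n\le J}\frac{\sigma_n}{n}+\Big(\sum_{n\le J}\frac{\sigma_n^2}{n}\Big)^{1/2}\le C\Theta_J. \tag{3.18}
$$

Recall that $\epsilon^3=1/n$ and $d_n=\gamma t_n/n$. Lemma 3.3 therefore implies

$$
\|R_1^n\|+\|F_1^n\|\le C\sigma_n/n, \tag{3.19}
$$

$$
d_n^{-1}\big(\|R_2^n\|_{V'}^2+|F_2^n|_1^2\big)+\|F_2^n\|^2+\|[U]^n\|^2\le C\sigma_n^2/n. \tag{3.20}
$$

The quantity in Lemma 3.3(iv) is also at most $C\sigma_n^2/n$. We apply Theorem 2.6 to the pair (3.7), (3.9). All sums below run over $n_0<n\le J$.

*Step 1: The initial interval.* By (2.11), (1.4) and the choice of $n_0$,

$$
\max_{n\le n_0}\|v_\tau^n-v(t_n)\|\le Ct_{n_0}^{3/4}\le C\tau^q. \tag{3.21}
$$

We also have $\|M^{n_0}\|\le Cd_{n_0}$ and $\|Q^n\|\le C\sigma_n$. Hence (2.11) gives $I\le C\Theta_J^2$.

*Step 2: The residual.* Since $\|\widehat e^n\|\le CX_J$, estimates (3.18)–(3.20) give

$$
\sum|\langle R^n,\widehat e^n\rangle|\le CX_J\sum\|R_1^n\|+X_J\Big(\sum d_n^{-1}\|R_2^n\|_{V'}^2\Big)^{1/2}\le C\Theta_JX_J .
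$$

*Step 3: The term containing $[U]^n$.* We write $\delta m_\tau^n=\delta M^n+\delta\mu^n$ and obtain

$$
\sum\big([U]^n,|\delta m_\tau^n|\big)\le C\Theta_J^2+X_J\Big(\sum\|[U]^n\|^2\Big)^{1/2}\le C\Theta_J^2+C\Theta_JX_J .
$$

*Step 4: The term containing $[M]^n$.* We have $|\delta u_\tau^n|\le|\delta U^n|+|e^n|+|e^{n-1}|$. The first part contributes at most $C\Theta_J^2$.

For $j\in\{n-1,n\}$ with $j>n_0$, the relation $e^j=\widehat e^j+\frac23\delta\mu^j$ and (1.1) give

$$
\big([M]^n,|e^j|\big)\le\|F_1^n\|X_J+C|F_2^n|_1\|\widehat e^j\|_V+\|F_2^n\|\,\|\delta\mu^j\| .
$$

For $j=n_0$ we use the bound $(\|F_1^n\|+\|F_2^n\|)X_J$ instead. Since $d_{n-1}$ and $d_n$ are comparable, the sum of these terms is at most $C\Theta_JX_J$.

*Step 5: Conclusion.* Inequality (2.9) now reads $X_J^2\le C\Theta_J^2+C\Theta_JX_J$. Hence

$$
X_J\le C\Theta_J,\qquad \|v_\tau^J-v(t_J)\|\le\|e^J\|+\|Q^J\|\le C\Theta_J. \tag{3.22}
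$$

Because $\Theta_J\le\tau^{\min(q,4/3)}\le\tau^p$, this and (3.21) prove the theorem. ∎

### 3.4. Proof of Theorem 2.3

Taking $\phi=\psi$ in (2.5) at $n=2$ and arguing as for (2.11), we get $\|v_*^2-\psi\|\le Ct_2^{3/4}$. Thus $e_*^n=v_*^n-v(t_n)$ is $O(\tau^{3\gamma/4})$ for $n\le2$.

For $n\ge3$, take $\phi=v(t_n)$ in (2.5). Test (0.1) with $e_*^n$ and use $(\lambda(t_n),e_*^n)\ge0$. This gives

$$
(\mathsf De_*^n,e_*^n)+d_na(e_*^n,e_*^n)\le-\langle\mathcal T_1^n+\mathcal T_2^n,e_*^n\rangle .
$$

Choose a positive $q\ne2$ with $p\le q<3\gamma/4$. By Lemma 3.2,

$$
\|\mathcal T_1^n\|\le C\tau^qn^{q-3},\qquad d_n^{-1}\|\mathcal T_2^n\|_{V'}^2\le C\tau^{2q}n^{2q-5}.
$$

The BDF2 identity, (1.1) and Gronwall's inequality yield

$$
\max_n\|e_*^n\|\le C\tau^q+C\sum_{n=3}^N\|\mathcal T_1^n\|+C\Big(\sum_{n=3}^Nd_n^{-1}\|\mathcal T_2^n\|_{V'}^2\Big)^{1/2}\le C\tau^{\min(q,2)} .
$$

This proves the theorem. ∎

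## 4. Sharpness of the estimates

### 4.1. Proof of Theorem 2.2

Here $q>4/3$, so $X_N\le C\tau^{4/3}$. Put $E^n=\tau^{-4/3}(v_\tau^n-v(t_n))$, and let $E_\tau(t)=E^n$ on $(t_{n-1},t_n]$.

*Step 1: Compactness.* By (3.21) and (3.22), $\|E^n\|\le C(n\tau)^{q-4/3}$ for $n\ge1$. A subsequence of $E_\tau$ converges weakly-$*$ in $L^\infty(0,T;H)$ to some $E$ with

$$
\|E(t)\|\le Ct^{(q-4/3)/\gamma}.
$$

For $n>n_0$ we have

$$
E^n=\tau^{-4/3}\widehat e^n+\tfrac23\tau^{-4/3}\delta\mu^n+\tau^{-4/3}Q^n .
$$

On time intervals bounded away from zero, the first term is bounded in $L^2(V)$. The second tends to zero in $L^2(H)$, because $\sum d_n\|\delta\mu^n\|^2\le C\tau X_N^2$. The third tends to $\beta\chi\mathbf 1_{\mathcal C}$ by (3.11), since $\frac k2\ell^2=\beta\tau^{4/3}$. Thus

$$
E-\beta\chi\mathbf 1_{\mathcal C}\in L^2_{\rm loc}((0,T];V).
$$

*Step 2: The exercise region.* Consider a compact rectangle $B\times[t_*,t^*]$ in $\{x<s(t),\ 0<t\le T\}$. On it, $M^n\ge\tau/C$ and $E^n=\tau^{-4/3}u_\tau^n\ge0$. Since $(u_\tau^n,M^n)\le P^n\le C\tau^{8/3}$,

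$$
\int_BE^n\,dx\le C\tau^{1/3}. \tag{4.1}
$$

Hence $E=0$ for $x<s(t)$.

*Step 3: The continuation region.* Consider a compact rectangle $B\times[t_*,t^*]$ in $\mathcal C$, with $t^*\le T$. On it, $U^n\ge u^n\ge1/C$. The bound for $\sum P^n$ therefore gives

$$
\sum_{t_n\in[t_*,t^*]}\int_Bm_\tau^n\,dx\le C\tau^{8/3}.
$$

Let $\phi\in C_c^\infty(B)$, and let $A^*$ be the formal adjoint of $A$ in $H$. The exact solution is smooth near the rectangle. Applying the last bound on a slightly larger rectangle, we obtain from (2.2) and (2.6)

$$
(\mathsf DE^n,\phi)+d_n(E^n,A^*\phi)=\varrho^n,\qquad |\varrho^n|\le C\tau^{4/3}. \tag{4.2}
$$

Multiply by a smooth function of time, sum by parts and let $N\to\infty$. This gives $E_t+AE=0$ in $\mathcal C$.

*Step 4: Uniqueness and positivity.* By Steps 1 and 2, $E$ has trace $\beta$ on $x=s(t)+$. The substitution $x\mapsto x-s(t)$ turns its equation into a Dirichlet problem on a half-line. The coefficients and boundary data are smooth for $t>0$. Thus $E$ is smooth up to the boundary for $t>0$, belongs to $C((0,T];H)$, and admits the usual energy estimates.

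Let $F$ be either the difference of two solutions of (2.4) in the stated class, or the negative part of $E$. In both cases $F$ vanishes on $x=s(t)$, in the second case because $\beta>0$. By (1.1),

$$
\frac{d}{dt}\|F\|^2\le4\|F\|^2 .
$$

Since $\|F(t)\|\to0$ as $t\to0$, we get $F=0$. So $E$ is unique and nonnegative, and the whole sequence $E_\tau$ converges. The strong maximum principle and $\beta>0$ give $E>0$ in $\mathcal C$.

*Step 5: The final time.* Let $\phi\in C_c^\infty(s(T),\infty)$. For $t_n$ near $T$, (4.2) implies

$$
|(\delta E^n,\phi)|\le\tfrac13|(\delta E^{n-1},\phi)|+C\tau .
$$

Hence $|(\delta E^n,\phi)|\le C\tau$ on a smaller time interval ending at $T$. Together with the weak-$*$ convergence, this gives $(E^N,\phi)\to(E(T),\phi)$.

By (4.1), the same holds for $\phi\in C_c^\infty(-\infty,s(T))$. These two classes of test functions span a dense subspace of $H$, and $E^N$ is bounded in $H$. The theorem follows. ∎

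### 4.2. The Crank–Nicolson version

A lower bound of the same order also applies to the splitting of $\vartheta$-methods, $0\le\vartheta\le1$, with arbitrary starting values. On a grid with steps $\Delta_n=t_n-t_{n-1}$, consider

$$
\begin{gathered}
\widehat v_\tau^n-v_\tau^{n-1}+\Delta_nA\big(\vartheta\widehat v_\tau^n+(1-\vartheta)v_\tau^{n-1}\big)=\Delta_n\lambda_\tau^{n-1},\\
v_\tau^n-\widehat v_\tau^n=\Delta_n\,\delta\lambda_\tau^n,\qquad v_\tau^n\ge\psi,\quad\lambda_\tau^n\ge0,\quad\lambda_\tau^n(v_\tau^n-\psi)=0.
\end{gathered} \tag{4.3}
$$

The first equation is understood in the sense of distributions.

**Proposition 4.1.** *Let $t_*\in(0,T)$, and suppose that $\tau/C\le\Delta_n\le C\tau$ near $t_*$. For every neighborhood $\mathcal O$ of $(s(t_*),t_*)$ there is $c_0>0$ such that, for small $\tau$,*

$$
\mathcal E:=\operatorname*{ess\,sup}_{(x,t_n)\in\mathcal O}\big(|v_\tau^n-v(t_n)|+|\widehat v_\tau^n-v(t_n)|\big)\ge c_0\tau^{4/3}.
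$$

*Proof.* Suppose that $\mathcal E\le c_0\tau^{4/3}$ with $c_0\le1$. Put $L=L_0c_0^{1/2}\tau^{2/3}$, where $L_0$ is large and independent of $c_0$. Let $t_j$ be the first grid point after $t_*$, and let $B=(s(t_j)-L,s(t_j))$. Choose $0\le\phi\in C_c^\infty(B)$ with $\int\phi\,dx=1$ and $\|\phi^{(i)}\|_{L^1}\le CL^{-i}$ for $i=1,2$.

On $B$ we have $v(t_{j-1})=v(t_j)=\psi$ and $A\psi=k$. Adding the two equations in (4.3) and testing with $\phi$, we obtain

$$
\int\lambda_\tau^j\phi\,dx\ge k-C\mathcal E(\tau^{-1}+L^{-2})\ge k/2,
$$

provided $L_0$ is large and $\tau$ is small.

Let $t_i$ be the first grid point with $s(t_i)\le s(t_j)-2L$. Then $i-j\le CL/\tau$. By (1.3), $u(t_i)\ge\frac k4L^2>\mathcal E$ on $B$, so $\lambda_\tau^i=0$ there.

On the other hand, the update in (4.3) gives $|\delta\lambda_\tau^n|\le C\mathcal E/\tau$ on $B$ for $j<n\le i$. Therefore

$$
k/2\le CL\mathcal E/\tau^2\le CL_0c_0^{3/2}.
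$$

This is impossible if $c_0$ is small. ∎

## 5. Conclusion

For the Black–Scholes put, the Ikonen–Toivanen BDF2 method on a graded grid has exact order $4/3$, whereas unsplit BDF2 attains second order. The lagged multiplier spreads the jump at the exercise boundary over a layer of width $\tau^{2/3}$. This layer raises the effective boundary value by $\beta\tau^{4/3}$, and the resulting error propagates through the continuation region.

The results concern the time discretization, with the space variable kept continuous. For the Crank–Nicolson version we have proved only the lower bound of Proposition 4.1. A matching upper bound, fully discrete estimates and models with several space variables are left for future work.
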